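# A short proof of Albertson's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albertson conjectured that every graph of chromatic number at least $r$ has crossing number at least $\operatorname{cr}(K_r)$. Sadhu recently proved this by a computer-assisted argument for $r\ge19$, the cases $r\le 18$ being known. We give a much shorter proof for $r\ge19$ that can be checked by hand.

## 1. Introduction

Graphs are finite and simple. Write $\kappa_q=\operatorname{cr}(K_q)$ and $(x)_i=x(x-1)\cdots(x-i+1)$.

**Theorem.** *For every positive integer $r$, every graph $G$ with $\chi(G)\ge r$ satisfies $\operatorname{cr}(G)\ge\kappa_r$.*

**Previous results.** The case $r=5$ is equivalent to the Four Colour Theorem. The conjecture was proved for $r=6$ by Oporowski and Zhao [14], for $r\le12$ by Albertson, Cranston and Fox [2], for $r\le16$ by Barát and Tóth [3], and for $r\le18$ by Ackerman [1]. Preprints of Cranston [6] and of Cao and Mehat [5] reach $r\le24$ and $r\le29$. Fox, Pach and Suk [7] treated graphs with at most $(1.64-o(1))r$ vertices.

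The only previous full proof we know is Sadhu's [15]. It develops clique-sensitive edge bounds for critical graphs, an immersion with a reserved bipartite subgraph, and a sampling scheme around a maximum clique. It ends with a computer check of 624 polynomials on 463 boxes, involving 110,799 Bernstein coefficients.

**What is new.** The theorem is Sadhu's; our contribution is a simpler proof. It needs none of the machinery just listed, no computer calculation and no table of cases. It also dispenses with the subdivision theorems and the theorems of Shannon and Kleitman used in [15]. For an $r$-critical graph with $n$ vertices, there are two ranges.

* If $n$ is at most about $13r/9$, we draw $K_n$ by routing each missing edge through a random vertex.
* Otherwise we use one linear crossing inequality. If the minimum degree is large, it applies directly. If not, Kempe chains give a large immersed clique. We delete a random seventh of this clique, count the crossings lost, and apply the inequality to the rest.

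The main new ingredient is Lemma 2: the Kempe chains can be chosen so that at most $d(u)-r+2$ of them pass through any vertex $u$.

**Results used.** A graph is *$q$-critical* if it has chromatic number $q$ and all its proper subgraphs are $(q-1)$-colourable. Its minimum degree is then at least $q-1$. We quote the following published results.

* **(A)** The Theorem holds for $r\le18$ (Ackerman [1], completing the work above).
* **(B)** A graph with $N\ge3$ vertices and $M$ edges has crossing number at least $5M-\frac{203}9(N-2)$ (Büngener and Kaufmann [4]).
* **(C)** A $q$-critical graph with connected complement has at least $2q-1$ vertices (Gallai [8]).
* **(D)** For $q\ge3$, Hill's drawings [11] give $\kappa_q\le\frac14\lfloor\frac q2\rfloor\lfloor\frac{q-1}2\rfloor\lfloor\frac{q-2}2\rfloor\lfloor\frac{q-3}2\rfloor\le (q-2)^4/64$.
* **(E)** $\kappa_9=36$ (Guy [10]; see [13] for a computer-free proof).

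Sadhu also uses (A)–(D). We do not use the recently announced proof of the Harary–Hill conjecture.

**Borrowed ideas.** Section 3 combines Leighton's embedding method [12] with routing through Gallai's factors, as in [7]. Lemma 1 uses subgraph sampling, as in [1, 3, 6]. Kempe chains are used to build immersions in [5, 9, 14]. Section 5 adapts Sadhu's idea of sampling less often from a part whose crossings are already known.

## 2. Preliminaries

In an optimal drawing adjacent edges do not cross, so each crossing involves four distinct vertices. Deleting a random vertex therefore shows that $\kappa_q/(q)_4$ is nondecreasing for $q\ge4$. By (E),
$$\kappa_q\ge (q)_4/84\qquad(q\ge9).\tag{1}$$

We also need
$$\kappa_q-\kappa_{q-1}\le (q-2)^3/16\qquad(q\ge5).\tag{2}$$
This follows by the standard duplication of a vertex. In an optimal drawing of $K_{q-1}$, the edges at some vertex $x$ carry at most $4\kappa_{q-1}/(q-1)$ crossings. Put a new vertex next to $x$ and join it to $x$. Run its other $q-2$ edges beside those of $x$, with half of them passing on each side of $x$. Near $x$ this creates $\binom{\lfloor (q-2)/2\rfloor}2+\binom{\lceil (q-2)/2\rceil}2\le(q-3)^2/4$ crossings. With $z=q-2$, (D) gives
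$$\kappa_q-\kappa_{q-1}\le\frac{(z-1)^4}{16(z+1)}+\frac{(z-1)^2}4=\frac{z^4+2z^2-8z+5}{16(z+1)}\le\frac{z^3}{16}.$$

**Setting.** By (A), and by passing to a subgraph, we may assume that $r\ge19$ and that $G$ is $r$-critical. Let $G$ have $n$ vertices and $m$ edges. Fix an optimal drawing of $G$, and put
$$X=\operatorname{cr}(G),\qquad k=r-1\ge18,\qquad R=r-2\ge17,\qquad c=n-r.$$

The *factors* $G_i$ of $G$ are the subgraphs induced by the vertex sets of the components of its complement. Distinct factors are completely joined. Hence each $G_i$ is $r_i$-critical for some $r_i$, and $\sum r_i=r$. Let $G_i$ have $n_i=r_i+c_i$ vertices, so that $\sum c_i=c$. By (C) and the minimum degree of $G_i$,
$$n_i\le2c_i+1,\quad\text{and each vertex of $G_i$ has at most $c_i$ non-neighbours in $G$.}\tag{3}$$

## 3. Few vertices: $c\le4k/9$

If $c=0$ then $G=K_r$. So let $\gamma=c/k\in(0,4/9]$. By (3), the number $t$ of non-edges of $G$ satisfies
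$$t\le c\left(c+\tfrac12\right)\le\gamma\left(\gamma+\tfrac1{36}\right)k^2.$$
Also by (3), at least $n-2c-1=k-c$ vertices lie outside any given factor.

For each non-edge $uu'$, independently choose a uniformly random vertex $x$ outside the factor containing $u$ and $u'$. Route $uu'$ along the path $uxu'$, and route each edge of $G$ along itself. Drawing parallel curves along the routes gives a drawing of $K_n$, whose crossings are of two kinds.

*Near crossings of $G$.* An edge inside a factor lies on one route. For an edge between $G_i$ and $G_{i'}$, the expected number of routes using it is at most
$$1+\frac{c_i+c_{i'}}{k-c}\le\frac1{1-\gamma}.$$
Two crossing edges have no common end, so no route uses both. Different routes are independent. The expected number of crossings of this kind is therefore at most $X/(1-\gamma)^2$.

*Near vertices of $G$.* In a small disc around a vertex $x$, draw the $n-1$ curves ending at $x$ as equally spaced radii, after a homeomorphism of the disc. Draw the routes passing through $x$ as chords in general position. A chord crosses at most $n/2$ radii, and two chords cross at most once. Two non-edges choose the same vertex with probability at most $1/(k-c)$. So the expected number of crossings of this kind is at most
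$$t\left(\frac n2+\frac t{2(k-c)}\right)\le t\left(\frac34+\frac{17}{90}\right)k\le0.94\,tk.$$

On the other hand, $\kappa_n\ge\kappa_r(n)_4/(r)_4\ge(1+\gamma)^4\kappa_r$, where we used $(1+\frac c{k+1})(1+\frac c{k-1})\ge(1+\frac ck)^2$. If $X<\kappa_r$, it follows that
$$\left((1+\gamma)^4-(1-\gamma)^{-2}\right)\kappa_r<0.94\,\gamma\left(\gamma+\tfrac1{36}\right)k^3.\tag{4}$$

Now
$$(1+\gamma)^4-(1-\gamma)^{-2}=2\gamma+\gamma^2\left(3-4\gamma^2-6\gamma^3-7\gamma^4-\cdots\right).$$
The last bracket decreases with $\gamma$. It exceeds $1$ at $\gamma=4/9$, because $(13/9)^4-(9/5)^2>1.1>88/81$. Moreover, (1) gives
$$\kappa_r\ge k^3(1-k^{-2})(k-2)/84>0.189\,k^3.$$
Thus (4) implies $0.189(2+\gamma)<0.94(\gamma+\frac1{36})$, which forces $\gamma>0.46$. This contradicts $\gamma\le 4/9$, so $X\ge\kappa_r$.

## 4. Three lemmas

**Lemma 1.** *If a graph $F$ has $N\ge1.3R$ vertices and $M$ edges, then*
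$$\frac{64}{R^2}\operatorname{cr}(F)\ge\frac52M-RN+\frac{R^2}4-\frac{3R}2.$$

*Proof.* Let $4\le s\le N$, and apply (B) to a random $s$-vertex induced subdrawing of an optimal drawing of $F$. Edges survive with probability $(s)_2/(N)_2$, and crossings with probability $(s)_4/(N)_4$. Hence
$$5M\le\frac{(s-2)(s-3)}{(N-2)(N-3)}\operatorname{cr}(F)+\frac{203}9\,N(N-1)\,\frac{s-2}{s(s-1)}.$$

For real $\sigma\in[4,N)$, write $\sigma=s+\theta$ with $s=\lfloor\sigma\rfloor$. Average the inequalities for $s$ and $s+1$ with weights $1-\theta$ and $\theta$. The factor $(s-2)(s-3)$ becomes $(\sigma-2)(\sigma-3)+\theta(1-\theta)\le(\sigma-\frac52)^2$. The last fraction becomes
$$(1-\theta)\frac{s-2}{s(s-1)}+\theta\,\frac{s-1}{s(s+1)}\le\frac{1-\theta}{s+1}+\frac{\theta s}{(s+1)^2}=\frac{s+1-\theta}{(s+1)^2}\le\frac1{\sigma+1}.$$
Therefore
$$5M\le\frac{(\sigma-5/2)^2}{(N-5/2)^2-1/4}\operatorname{cr}(F)+\frac{203}9\cdot\frac{N(N-1)}{\sigma+1}.\tag{5}$$

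Put $\lambda=350/31$, so that $\lambda^2<127.5$ and $203/9<2\lambda$. Choose $\sigma=\frac52+\lambda(N-\frac52)/R$. This lies in $[4,N)$, since $\lambda<R\le N-\frac52$.

As $N-\frac52\ge8$, the coefficient of $\operatorname{cr}(F)$ in (5) is at most $128/R^2$. Further, $\sigma+1=\frac\lambda R(N-\frac52+0.31R)$, and
$$\left(N-\tfrac52+0.31R\right)\left(N+\tfrac32-\tfrac R4\right)=N(N-1)+R(0.06N-0.0775R)+(1.09R-3.75).$$
The last two brackets are positive, so the last term of (5) is at most $2R(N+\frac32-\frac R4)$. Dividing (5) by $2$ proves the lemma. ∎

**Lemma 2.** *Let $v$ be a vertex of $G$ of degree $k+j$, where $j<k$. Put $w=r-j$, and let $Y$ be the set of non-neighbours of $v$. There are a set $B\subseteq N(v)\cup\{v\}$ of $w$ vertices and pairwise edge-disjoint paths, one joining each pair of vertices of $B$, such that:*

1. *all internal vertices lie in $Y$, and paths with a common internal vertex have a common end;*
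2. *the number $p(u)$ of paths through $u\in Y$ is at most $\min\{w-2,\ d(u)-k+1\}$.*

*Proof.* Fix a proper $k$-colouring $\varphi$ of $G-v$. Every proper $k$-colouring of $G-v$ uses all $k$ colours on $N(v)$. So we can choose $k-j=w-1$ colours that $\varphi$ uses exactly once on $N(v)$. For each chosen colour $a$, let $x_a$ be the neighbour of $v$ of that colour. Let $B$ consist of $v$ and the vertices $x_a$, and join $v$ to each $x_a$ by the edge $vx_a$.

For each pair $a,b$ of chosen colours, start afresh from $\varphi$. As long as some vertex coloured $a$ or $b$ can be properly recoloured with a colour outside $\{a,b\}$, recolour it. All colours still occur on $N(v)$, so $x_a$ and $x_b$ keep their colours. They are joined by a path of vertices still coloured $a$ or $b$. Otherwise, swapping $a$ and $b$ on the two-coloured component of $x_a$ would remove $a$ from $N(v)$. Choose such a path.

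The path for $a,b$ has only the colours $a,b$ under $\varphi$. This gives edge-disjointness, property 1, and $p(u)\le w-2$.

Now let $u\in Y$ have $\varphi(u)=a$, and assume $p(u)\ge1$, as otherwise there is nothing to prove. Let $\mu$ be the number of colours other than $a$ that are absent from $N(u)$ under $\varphi$. Suppose $u$ lies on the path for $a,b$. At the end of that recolouring process $u$ could not be recoloured, so each of the $\mu$ absent colours had been given to a neighbour of $u$. These neighbours originally had colour $b$. Counting also its two neighbours on the path, $u$ has at least $\mu+2$ neighbours of colour $b$ under $\varphi$.

This holds for $p(u)$ of the $k-1-\mu$ colours present on $N(u)$. Hence
$$d(u)\ge(k-1-\mu)+p(u)(\mu+1)\ge k-1+p(u).\qquad∎$$

**Lemma 3.** *Consider the paths of Lemma 2 in the drawing of $G$. Let $I$ count the crossings between two paths with no common end, and $A$ those between two distinct paths with a common end. Then*
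$$I+\frac23A\ge\kappa_w-\frac13\sum_{u\in Y}p(u)\bigl(p(u)-1\bigr).$$

*Proof.* Separate the paths near each $u\in Y$ so that any two cross at most once there, and remove any loops. This gives a drawing of $K_w$. By property 1, it has at most $I$ crossings between non-adjacent edges and at most $A'=A+\sum_u\binom{p(u)}2$ between adjacent edges.

Order $B$ at random, and partition the edges of $K_w$ into stars by assigning each edge to its earlier end. Two adjacent edges lie in the same star with probability $1/3$. So for some order there are at most $I+\frac23A'$ crossings between different stars.

If two edges of one star cross, exchange their portions from the centre to the crossing, separate them there, and remove any loops. This lowers the total number of crossings and does not increase the number between different stars. Repeating it removes all crossings within stars. Thus $\kappa_w\le I+\frac23A'$. ∎

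## 5. Many vertices: $c>4k/9$

Let $\delta$ be the minimum degree of $G$, and put
$$j=\min\left\{\delta-k,\ \frac{R-5}{10}\right\}\ge0,\qquad \varepsilon(u)=d(u)-k-j\ge0,\qquad\beta=\frac R4+\frac54(j+1).$$
Summing degrees gives
$$\frac52m-Rn=\beta n+\frac54\sum_u\varepsilon(u).\tag{6}$$
Also put $g=k-c$, which may be negative, and $\ell=c-j$. Then
$$n=2R+3-g,\qquad \ell=R+1-j-g,\qquad \ell>\frac{4(R+1)}9-\frac{R-5}{10}=\frac{31R+85}{90}.\tag{7}$$

A vertex $u$ has exactly $\ell-\varepsilon(u)$ non-neighbours. By (3), $\varepsilon(u)\ge\ell-\min\{c_i,\ell\}$ for $u$ in $G_i$, and $n_i\min\{c_i,\ell\}\le2c_i\ell+c_i$. Hence
$$\sum_u\varepsilon(u)\ge\sum_in_i\bigl(\ell-\min\{c_i,\ell\}\bigr)\ge(n-2c)\ell-c=g\ell-j.\tag{8}$$
If $\varepsilon(v)=0$, the factor containing $v$ has $c_i\ge\ell$ and contributes nothing to the middle sum. All other factors lie in $N(v)$. So in that case
$$\sum_{u\in N(v)}\varepsilon(u)\ge g\ell-j.\tag{9}$$

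### Case 1: $j=(R-5)/10$

Here $\beta=(3R+5)/8<\frac54\ell$ by (7). Thus $\frac54\sum_u\varepsilon(u)-g\beta\ge-\frac54j$: this is trivial if $g\le0$, and follows from (8) if $g>0$. Since $n\ge1.3R$, Lemma 1 and (6) give
$$\frac{64X}{R^2}\ge\beta(2R+3)-\frac54j+\frac{R^2}4-\frac{3R}2=R^2+\frac{3R}4+\frac52.$$
So $X>R^4/64\ge\kappa_r$ by (D).

### Case 2: $j=\delta-k<(R-5)/10$

Apply Lemma 2 to a vertex $v$ of minimum degree. Then $\varepsilon(v)=0$ and $|Y|=\ell$. Also $w=R+2-j>0.9R+2.5$, so $w\ge18$.

**A random deletion.** Put $h=w/7$. Choose $\tau\in\{\lfloor h\rfloor,\lceil h\rceil\}$ at random with mean $h$, and then choose a uniformly random $\tau$-element set $T\subseteq B$. Obtain $G'$ from $G$ by deleting $T$ and the edges of every path of Lemma 2 that has an end in $T$. Lemma 1 always applies to $G'$, because its order is at least
$$n-\frac{r+6}7=\frac{6k}7+c>\frac{82}{63}k>1.3R.$$

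**Crossings lost.** Any $i\le4$ given vertices of $B$ all avoid $T$ with probability
$$\mathbb E\,(w-\tau)_i/(w)_i\le(6/7)^i.$$
Indeed, $(x)_i$ is convex on the nonnegative integers. Among integer distributions with a given mean, one supported on two consecutive integers minimizes the expectation of a convex function. The binomial distribution $\mathrm{Bin}(w,6/7)$ has the same mean as $w-\tau$ and gives exactly $(6/7)^i$.

So a crossing counted by $I$ disappears with probability at least $1-(6/7)^4>0.45$. One counted by $A$ disappears with probability at least $1-(6/7)^3>\frac23\cdot0.45$. By Lemma 3,
$$X\ge\mathbb E\operatorname{cr}(G')+0.45\,\kappa_w-0.15\sum_{u\in Y}p(u)\bigl(p(u)-1\bigr).\tag{10}$$

**Edges lost.** The expected number of deleted paths is
$$\mathbb E\left[\tau(w-1)-\binom\tau2\right]\le h(w-1)-\frac{h(h-1)}2.$$
By symmetry, and since $w\ge18$, each path is deleted with probability at most
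$$\frac27-\frac{w-7}{49(w-1)}\le\frac{227}{833}<\frac3{11}.$$
A path has one more edge than it has internal vertices. Each $x\in B$ lies in $T$ with probability $1/7$, and is incident with $k+j+\varepsilon(x)-(w-1)$ edges that are on no path. So the expected number of deleted edges is at most
$$h\left(k+j-\frac{h-1}2\right)+\frac17\sum_{x\in B}\varepsilon(x)+\frac3{11}\sum_{u\in Y}p(u).\tag{11}$$

**Combining the estimates.** Apply Lemma 1 to $G'$, whose expected order is $n-h$. With (6), (10) and (11), this gives
$$\frac{64}{R^2}\bigl(X-0.45\kappa_w\bigr)\ge\beta n+\frac{R^2}4-\frac{3R}2-H+\frac54\sum_u\varepsilon(u)-\frac5{14}\sum_{x\in B}\varepsilon(x)-\sum_{u\in Y}f\bigl(p(u)\bigr),\tag{12}$$
where $f(p)=\frac{15}{22}p+9.6\,p(p-1)/R^2$ and
$$\begin{aligned}H&=\frac52h\left(k+j-\frac{h-1}2\right)-Rh=\frac{(R+2-j)(37R+75j+95)}{196}\\&=\frac{37R^2+38Rj-75j^2+169R+55j+190}{196}\\&\le0.19R^2+0.2Rj-0.3j^2+0.9R+j+1.\end{aligned}$$

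Since $j+\frac12<R/10$, we have $f(j+1)\le0.7j+0.8$. For $u\in Y$, Lemma 2 shows that $p=p(u)$ satisfies $p+j\le R$ and $p-j-1\le\varepsilon(u)$. If $p\le j+1$, then $f(p)\le f(j+1)$. Otherwise
$$f(p)-f(j+1)=(p-j-1)\left(\frac{15}{22}+\frac{9.6(p+j)}{R^2}\right)\le\left(\frac{15}{22}+\frac{9.6}{17}\right)\varepsilon(u)\le\frac54\varepsilon(u).$$
Put $S=\sum_{u\in N(v)}\varepsilon(u)$. As $B\subseteq N(v)\cup\{v\}$ and $\varepsilon(v)=0$, the last three terms of (12) total at least $\frac{25}{28}S-(0.7j+0.8)\ell$.

Now substitute for $n$ and $\ell$ from (7). The terms involving $S$ or $g$ are
$$\frac{25}{28}S-g\,(\beta-0.7j-0.8).\tag{13}$$
By (7),
$$0<\beta-0.7j-0.8=0.25R+0.55j+0.45<0.305R+0.175<\frac{25}{28}\ell.$$
So (13) is at least $-j$: this is trivial if $g\le0$, and follows from (9) if $g>0$. Therefore
$$\begin{aligned}\frac{64}{R^2}\bigl(X-0.45\kappa_w\bigr)&\ge\beta(2R+3)-(0.7j+0.8)(R+1-j)-j+\frac{R^2}4-\frac{3R}2-H\\&=0.75R^2+1.8Rj+0.7j^2+0.95R+2.85j+2.95-H\\&\ge0.56R^2+1.6Rj+j^2\\&=0.55R^2+1.8Rj+\left(\frac R{10}-j\right)^2.\end{aligned}$$

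Drop the square. Since $\kappa_r\le R^4/64$ by (D), and $\kappa_r\le\kappa_w+jR^3/16$ by (2), we obtain
$$X\ge0.55\,\frac{R^4}{64}+0.45\left(\kappa_w+\frac{jR^3}{16}\right)\ge\kappa_r.$$
Together with Case 1 and Section 3, this proves the Theorem. ∎
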